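\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\sech}{sech}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\calZ}{\mathcal Z}
\newcommand{\dbar}{\overline\partial}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\begin{document}

\title[Soliton resolution for the sine-Gordon equation]{Soliton resolution for the sine-Gordon equation from a bound on the Jost solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

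\begin{abstract}
We give a short proof of the theorem of Chen, Liu and Lu that generic solutions of the sine-Gordon equation resolve into kinks, antikinks, breathers and radiation with modified scattering. The normalized Jost solutions have length at most one for all $x$ and $t$, so the solution of the Riemann--Hilbert problem is bounded a priori. The asymptotics then follow from Cauchy's theorem and one estimate for a scalar oscillatory integral. No singular integral equation, small-norm problem or $\dbar$-problem is solved. We recover all the error terms, and the resolution holds with one derivative less, in the weighted energy space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{General introduction}
We consider real solutions of the sine-Gordon equation
\begin{equation}\label{sG}
f_{tt}-f_{xx}+\sin f=0,\qquad (f,f_t)|_{t=0}=(f_0,f_1),\qquad (x,t)\in\R\times\R^+ .
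\end{equation}
Its conserved energy has density $\mathcal E=\frac12(f_t^2+f_x^2)+2\sin^2(f/2)$. For $|v|<1$, $\gamma=(1-v^2)^{-1/2}$ and $0<\omega<\pi/2$, the equation has the kinks $Q$, the antikinks $-Q$ and the breathers $B$, where
\begin{equation}\label{QB}
Q=4\arctan e^{\gamma(x-vt+x_0)},\qquad
B=4\arctan\left(\tan\omega\,\frac{\cos\big(\gamma\cos\omega\,(t-vx+x_1)\big)}{\cosh\big(\gamma\sin\omega\,(x-vt+x_2)\big)}\right).
\end{equation}
We call all of these solitons. Soliton resolution is the statement that a solution splits, for large $t$, into finitely many solitons and a decaying remainder.

\subsection{Main result and related literature}
Let $L^{2,s}=\langle x\rangle^{-s}L^2(\R)$. We write $g\in H^{m,s}$ if $g,\dots,\partial_x^mg\in L^{2,s}$, and $g\in H^{m,s}_{\sin}$ if $\sin(g/2),\partial_xg,\dots,\partial_x^mg\in L^{2,s}$. We normalize $f_0(-\infty)=0$, so that $f_0(+\infty)=2\pi n$ with $n\in\mathbb Z$. The spaces decrease as $s$ grows, and as in \cite[Section 2]{CLL} we state the rates for $\frac12<s\le1$.

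To the data one associates a function $a(z)$, analytic in the upper half-plane $\C^+$, and a reflection coefficient $r(z)$ on $\R$; see Section \ref{sec:scat}. The zeros of $a$ are symmetric under $z\mapsto-\bar z$. The following condition is that of \cite{CLL}.

\begin{definition}\label{def:generic}
The data are \emph{generic} if $a$ has no real zeros, and its zeros in $\C^+$ are simple and form finitely many sets $\calZ_j=\{z_j,-\bar z_j\}$, $1\le j\le N$, where
\[
z_j=\rho_je^{i\omega_j},\qquad 0<\omega_j\le\pi/2,\qquad \rho_1<\dots<\rho_N .
\]
We put $v_j=(1-\rho_j^2)/(1+\rho_j^2)$ and $\Pi_j(z)=\prod_{p\in\calZ_j}\frac{z-p}{z+p}$.
\end{definition}

Let $L=\log(1+|r|^2)$. For $|x|<t$ put
\[
z_0=\sqrt{\frac{t-x}{t+x}},\qquad \tau=\frac12\sqrt{t^2-x^2},\qquad \nu=\frac{L(z_0)}{2\pi},
\]
\[
\Phi=2\tau-\nu\log(8\tau)+\arg r(z_0)+\arg\Gamma(1+i\nu)-\frac\pi4+\frac1\pi\int_{-z_0}^{z_0}\frac{L(\xi)-L(z_0)}{\xi-z_0}\,d\xi .
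\]
For all $x$ put $z_*=\sqrt{(t-|x|)_+/(t+|x|)}$.

\begin{theorem}[Soliton resolution]\label{thm:main}
Let $\frac12<s\le1$ and let $(f_0,f_1)\in H^{1,s}_{\sin}\times L^{2,s}$ be generic. Then
\[
f=\sum_{j=1}^N\phi_j+f_r,\qquad \lim_{t\to\infty}\|f_r(t)\|_{L^\infty}=0,
\]
where $\phi_j$ is a soliton of velocity $v_j$. It is a kink or an antikink if $\omega_j=\pi/2$, and a breather with $\omega=\omega_j$ otherwise. For every small $\epsilon>0$ the following estimates hold as $t\to\infty$, uniformly in $x$.
\begin{enumerate}
\item[(i)] If $|x|\le(1-\epsilon)t$, then
\[
f_r=\sqrt{\frac{8\nu}{\tau}}\,\Real\Big(e^{i\Phi}\prod_{j=1}^NW_j\Big)+O\big(t^{-(2s+1)/4}\big).
\]
The solitons $\phi_j$ and the bounded factors $W_j(x,t)$ are given explicitly in \eqref{Cj}--\eqref{Wj}.
\item[(ii)] If $|x|\ge(1+\epsilon)t$, then $f_r=O(t^{-s})$.
\item[(iii)] If $|x|\ge(1-\epsilon)t$, then $f_r=O(z_*^{1/2}+t^{-1/4})$. If moreover $(f_0,f_1)\in H^{2,s}_{\sin}\times H^{1,s}$, then $f_r=O(z_*^{3/2}+t^{-(2s+1)/6})$. These two bounds are uniform in $\epsilon$.
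\end{enumerate}
\end{theorem}

\begin{remark}
This contains Theorem 1.1 of \cite{CLL} and its detailed form, Theorem 10.1, where the data lie in $H^{2,s}_{\sin}\times H^{1,s}$. The formulas for $\sin f$ and $\cos f$ given there correspond to Taylor expansions of ours. The errors in (i) and (ii) are the same. The second bound in (iii) implies the bound $o(z_*^{1/2})+O(t^{1/2-s})$ of \cite[Appendix B]{CLL}. We do not discuss the stability results in local energy norms of \cite[Section 11]{CLL}.
\end{remark}

\begin{remark}
Up to errors exponentially small in $|x-v_jt|$, the factor $W_j$ equals $1$ to the right of the $j$-th soliton and $\Pi_j(z_0)^2$ to its left. So between the solitons the product in (i) shifts the phase by $4\sum\arg(z_0-p)$, summed over the zeros of $a$ with $|p|<z_0$. (This shift is printed with the opposite sign in \cite[Section 8]{CLL}.) For a kink at rest, $W_j=(k+i\tanh(x+x_0))/(k+i)$ with $k=\frac12(z_0-1/z_0)$. This is the amplitude of the distorted plane wave of the linearized equation.
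\end{remark}

The scattering theory for \eqref{sG} goes back to Kaup \cite{Kaup} and to Zakharov, Takhtajan and Faddeev; see \cite{FT} and \cite[Appendix A]{BM}. Cheng, Venakides and Zhou \cite{CVZ} found the asymptotics for Schwartz data without solitons, by the steepest descent method of Deift and Zhou \cite{DZ}. Chen, Liu and Lu \cite{CLL} treated generic data in weighted spaces by the $\dbar$ version of that method \cite{MM,DMM}, following work on the Schr\"odinger equation \cite{CP,BJM}. For small perturbations of one kink there are also proofs by the B\"acklund transform \cite{KY} and by perturbative methods \cite{LS,CL}.

\subsection{Some discussions}
The steepest descent method has to show that the solution $M$ of a Riemann--Hilbert problem is close to an explicit matrix, with no prior control of $M$. In \cite{CLL} this takes a nonanalytic deformation of the jump to a new contour, resolvent bounds for two local problems, a small-norm problem and a $\dbar$ integral equation. Our proof replaces these by three steps.
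\begin{enumerate}
\item[1.] A differential inequality bounds $M$ uniformly in $x$ and $t$ (Lemma \ref{lem:apriori}).
\item[2.] In Cauchy's formula for $M$, the unknown $M$ under the integral is then just a bounded analytic amplitude. A linear stationary phase estimate that allows such amplitudes (Lemma \ref{lem:osc}) gives the resolution and all the decay bounds.
\item[3.] The leading coefficient of the radiation is found by a second use of Cauchy's theorem, with the parabolic cylinder matrix as a test function (Section \ref{sec:inside}).
\end{enumerate}
Since $M$ is taken from the direct problem, no solvability theory for Riemann--Hilbert problems is needed. No result of \cite{CLL} is used.

The ingredients have precedents. Lemma \ref{lem:apriori} is the elementary energy inequality for systems of Zakharov--Shabat type. The conjugation by $\delta$ is from \cite{DZ}, with Blaschke factors as in \cite{BJM,CLL}, and the parabolic cylinder model is due to Its \cite{Its}. Lemma \ref{lem:osc} is proved by the Stokes argument used for linear equations in \cite{DMM}, with an extension of Dyn'kin's type \cite{Dyn}; for fractional $s$ compare \cite{CP}. Proposition \ref{prop:r} is a variant of Zhou's mapping theorem \cite{Zhou}. Varzugin \cite{Var} and Do \cite{Do} study oscillatory problems largely on the real line, but through Beals--Coifman resolvents. The closest idea known to us is that of Piorkowski \cite{Pio}, who uses a priori estimates on the exact solution to avoid local parametrices for orthogonal polynomials. Our contribution is the observation that the bound in step 1 makes the whole asymptotic analysis linear, with no loss in the error terms.

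\subsection{Notations}
We use
\[
\sigma_3=\mat100{-1},\qquad J=\mat0{-1}10,\qquad \sigma_+=\mat0100,\qquad \sigma_-=\mat0010 .
\]
The columns of a matrix $M$ are $M_1,M_2$, and $M_\pm$ are its boundary values on $\R$ from $\C^\pm$. A bar and $\Real$ act entrywise. With $z=e^y$ we set
\[
k=\tfrac12(z-z^{-1})=\sinh y,\qquad
\Theta=\tfrac12\big((t+x)z+(t-x)z^{-1}\big)=x\sinh y+t\cosh y .
\]
Functions of $z>0$ are also regarded as functions of $y\in\R$ or of $k\in\R$. The space $H^s$ always refers to the variable $k$. If $|x|<t$ and $y_0=\log z_0$, then $\Theta=2\tau\cosh(y-y_0)$. The sign $\equiv$ means equality modulo $2\pi$. Implicit constants and $c>0$ may depend on the data and on $\epsilon$, but not on $x$ or $t$.

\subsection{Organization of the paper}
Sections \ref{sec:scat} and \ref{sec:map} contain the scattering theory, and Section \ref{sec:osc} the linear estimate. Section \ref{sec:conj} derives the Cauchy formula. It is applied inside the light cone in Section \ref{sec:inside} and near the cone in Section \ref{sec:outside}. Section \ref{sec:end} concludes the proof. The appendix verifies the parabolic cylinder model.

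\section{Direct scattering and the Riemann--Hilbert problem}\label{sec:scat}

We use the standard Cauchy theory (see \cite{dLG}). Finite energy data give a unique global solution, which depends continuously on the data in the energy space on bounded time intervals. Smooth data that are constant near $\pm\infty$ give smooth solutions. The local energy inequality gives, for $R\ge0$,
\begin{equation}\label{ext}
\int_{|x|>t+R}\mathcal E(x,t)\,dx\le\int_{|x|>R}\mathcal E(x,0)\,dx\lesssim\langle R\rangle^{-2s}.
\end{equation}
Integrating the first inequality against $R^{2s-1}dR$ shows that $\int\langle x\rangle^{2s}\mathcal E\,dx$ at time $t$ is bounded in terms of $t$ and its initial value. The limits of $f$ at $x=\pm\infty$ are constant in time, because $f(t)-f_0\in L^2$.

\subsection{Jost solutions}
Equation \eqref{sG} is the compatibility condition of
\begin{equation}\label{lax}
\Psi_x=A_+\Psi,\quad \Psi_t=A_-\Psi,\qquad
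A_\pm=-\frac{iz}4\sigma_3\pm\frac i{4z}e^{fJ}\sigma_3+\frac{f_x+f_t}4J .
\end{equation}
In the first equation, $\Psi$ and $e^{-fJ/2}\Psi$ solve the systems with coefficients $-\frac{ik}2\sigma_3+U$ and $-\frac{ik}2\sigma_3+V$ respectively, where
\[
U=\frac{f_t+f_x}4J+\frac i{4z}(e^{fJ}-I)\sigma_3,\qquad
V=\frac{f_t-f_x}4J-\frac{iz}4(e^{-fJ}-I)\sigma_3 .
\]
At each time both potentials lie in $L^{2,s}\subset L^1$.

We recall what the Volterra series gives for such potentials \cite{Kaup,BM}. For real $z\neq0$ there are solutions $\Psi^\pm=\mu^\pm e^{-i\Theta\sigma_3/2}$ of the first equation with $\mu^\pm\to I$ as $x\to\pm\infty$. The columns $\mu^-_1$ and $\mu^+_2$ extend analytically to $\C^+$ and continuously to $\overline{\C^+}\setminus\{0\}$. They depend continuously on the potential in $L^1$, locally uniformly in $z$. The Riemann--Lebesgue lemma, applied to the series for $U$ and for $V$, gives in $\overline{\C^+}$
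\begin{equation}\label{limits}
(\mu_1^-,\mu_2^+)\to I\quad(z\to\infty),\qquad
(\mu_1^-,(-1)^n\mu_2^+)\to e^{fJ/2}\quad(z\to0).
\end{equation}

For real $z$ the matrix $A_+$ is traceless and anti-Hermitian. Hence
\[
\Psi^-=\Psi^+T,\qquad T=\mat a{-\bar b}b{\bar a},\qquad a=\det(\mu_1^-,\mu_2^+).
\]
The last formula extends $a$ to $\overline{\C^+}$, with $a(\infty)=1$ and $a(0)=(-1)^n$. We set $r=b/a$. At a zero $p\in\C^+$ of $a$ there is a constant $b_p\ne0$ with
\begin{equation}\label{bp}
\mu_1^-(p)=b_pe^{i\Theta(p)}\mu_2^+(p),
\end{equation}
and we set $c_j=b_{z_j}/a'(z_j)$. The matrix $A_+$ has the symmetries
\begin{equation}\label{sym}
Y(-\bar z)=\overline{Y(z)},\qquad Y(-z)=JY(z)J^{-1},
\end{equation}
and by uniqueness so do the Jost solutions. In particular $r(-z)=\overline{r(z)}$, and $c_j$ is imaginary when $z_j$ is.

\begin{lemma}
The quantities $a$, $b$ and $b_p$ do not depend on $t$.
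\end{lemma}

\begin{proof}
Suppose first that the data are smooth and $\mathcal E(\cdot,0)$ has compact support. To the right and to the left of a light cone, $e^{-i\Theta\sigma_3/2}$ solves both equations \eqref{lax}. By compatibility $\Psi^\pm$ solve both equations everywhere, so linear relations between their columns are constant. Now approximate general data by such data in the weighted energy norm. At each time the potentials converge in $L^2$ and are bounded in $L^{2,s}$, so they converge in $L^1$. The claim passes to the limit; for $b_p$ we use Hurwitz's theorem.
\end{proof}

\begin{lemma}\label{lem:apriori}
For all $x$, $t$ and $z\in\overline{\C^+}\setminus\{0\}$ we have $|\mu_1^-|\le1$ and $|\mu_2^+|\le1$ in the Euclidean norm.
\end{lemma}

\begin{proof}
The matrices $\sigma_3$ and $e^{fJ}\sigma_3$ are Hermitian of norm one. Therefore
\[
A_++A_+^*=\tfrac12\Imag z\,\big(\sigma_3+|z|^{-2}e^{fJ}\sigma_3\big)
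\]
has norm at most $\frac12\Imag z\,(1+|z|^{-2})=\Imag k$. So every vector solution of $\psi_x=A_+\psi$ satisfies $\big|\partial_x|\psi|^2\big|\le\Imag k\,|\psi|^2$. It follows that $|\mu_1^-|^2=e^{-\Imag\Theta}|\Psi_1^-|^2$ is nonincreasing in $x$, and $|\mu_2^+|^2=e^{\Imag\Theta}|\Psi_2^+|^2$ is nondecreasing. They tend to $1$ at $-\infty$ and at $+\infty$ respectively.
\end{proof}

\subsection{The matrix $M$}
Put $M=(\mu_1^-/a,\ \mu_2^+)$ in $\C^+$, and $M(z)=JM(-z)J^{-1}$ in $\C^-$. Then $\det M=1$ and $M$ satisfies \eqref{sym}. By \eqref{limits},
\begin{equation}\label{recon}
M(\infty)=I,\qquad M(0)=(-1)^ne^{fJ/2}.
\end{equation}
On $\R$ we have $M_+=\mu^+(I+re^{i\Theta}\sigma_-)$ and $M_-=(\mu_1^+,\mu_2^-/\bar a)=\mu^+(I-\bar re^{-i\Theta}\sigma_+)$. Thus
\begin{equation}\label{jump}
M_+=M_-\mat{1+|r|^2}{\bar re^{-i\Theta}}{re^{i\Theta}}1,\qquad
\Res_{z_j}M_1=c_je^{i\Theta(z_j)}M_2(z_j).
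\end{equation}
For generic data, $1/a$ is bounded away from the zeros of $a$. So Lemma \ref{lem:apriori} shows that \emph{$M$ is bounded, uniformly in $x$ and $t$, outside any fixed neighborhood of its poles.}

\subsection{Single kinks and breathers}
Fix $j$ and let $h_p(z)=(z+p)/(z-p)$. Define
\[
\Delta(z;C)=\begin{cases}
1+iCh_{z_j},&\omega_j=\pi/2,\ C\in\R,\\
1+iCh_{z_j}+i\bar Ch_{-\bar z_j}+|C|^2\cot^2\omega_j\,h_{z_j}h_{-\bar z_j},&\omega_j<\pi/2,\ C\in\C .
\end{cases}
\]
Let $u_\pm(z)=\Delta(z;\pm C)/\Delta(\infty;\pm C)$, and define the matrix $S=S^{(j)}(z;C)$ by
\[
S_{11}\pm iS_{21}=u_\pm,\qquad S_2(z)=JS_1(-z).
\]
Put $\phi^{(j)}[C]=-4\arg\Delta(\infty;C)$. In the two cases this equals
\begin{equation}\label{phiC}
-4\arctan C\qquad\text{and}\qquad-4\arctan\frac{2\Real C}{1+|C|^2\cot^2\omega_j}.
\end{equation}

\begin{lemma}\label{lem:sol}
The matrix $S$ satisfies \eqref{sym}, and
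\[
\Res_{z_j}S_1=2z_jC\,S_2(z_j),\qquad\det S=1,\qquad S(\infty)=I,\qquad S(0)=e^{\phi^{(j)}[C]J/2}.
\]
Outside any fixed neighborhood of $\pm\calZ_j$ it is bounded uniformly in $C$. There, for bounded $\eta$ (real if $\omega_j=\pi/2$),
\begin{equation}\label{Slip}
\begin{gathered}
S=I+O(|C|),\qquad S=\Pi_j^{-\sigma_3}+O(|C|^{-1}),\\
|S(z;e^\eta C)-S(z;C)|\lesssim|\eta|\min(|C|,|C|^{-1}).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The symmetries follow from the definition of $S_2$ and from $\overline{u_\pm(z)}=u_\mp(-\bar z)$. Since $(1,\pm i)J=\pm i(1,\pm i)$, the residue condition says that $\Res_{z_j}u_\pm=\pm2iz_jCu_\pm(-z_j)$. For a kink this is immediate. For a breather it reduces to the identity $h_{-\bar z_j}(z_j)^{-2}=-\cot^2\omega_j$.

The residue condition means that $S\big(I-\frac{2z_jC}{z-z_j}\sigma_-\big)$ is analytic at $z_j$. By this and symmetry $\det S$ has no poles, so it equals $1$. Next, $\Delta(0;C)=\overline{\Delta(\infty;C)}$ gives $u_\pm(0)=e^{\pm i\phi^{(j)}[C]/2}$, which is the formula for $S(0)$. Finally, $u_\pm$ are smooth in $C$, and smooth in $1/C$ near $C=\infty$. They equal $1$ at $C=0$ and $1/\Pi_j$ at $C=\infty$. This gives the bounds.
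\end{proof}

\section{The direct scattering map}\label{sec:map}

\begin{proposition}\label{prop:r}
For generic data in $H^{1,s}_{\sin}\times L^{2,s}$, the functions $r$, $r/(1+|r|^2)$ and $L$, restricted to $z>0$, belong to $H^s$. If the data lie in $H^{2,s}_{\sin}\times H^{1,s}$, then also $kr\in L^2(dk)$.
\end{proposition}

\begin{proof}
Take $t=0$. Choose $\kappa\in H^1(\R)$ with $\kappa(k)=1/z=\langle k\rangle-k$ for $k>-1$. For these $k$ we have $U=U_0+\kappa U_1$, with $U_0,U_1\in L^{2,s}$ independent of $k$ and $U_0$ off-diagonal. Also
\[
T-I=\sum_{m\ge1}\int_{x_1>\dots>x_m}\widetilde U(x_1)\cdots\widetilde U(x_m)\,dx,\qquad\widetilde U(x)=e^{ikx\sigma_3/2}U(x)e^{-ikx\sigma_3/2}.
\]
Let $q=|U_0|+|U_1|$. Each entry of the $m$-th term is a sum of at most $4^m$ expressions
\[
\kappa^l\int_{x_1>\dots>x_m}e^{ik\Lambda(x)}\prod_{i=1}^mq_i(x_i)\,dx,\qquad
\Lambda(x)=\sum_i\epsilon_ix_i,
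\]
with $\epsilon_i\in\{0,\pm1\}$, $|q_i|\le q$ and $l\le m$.

If all $\epsilon_i$ vanish, then $l=m$ and the integral is a constant of size at most $\|q\|_1^m/m!$. Otherwise use $\langle\Lambda\rangle^s\le\sum_{\epsilon_i\ne0}\langle x_i\rangle^s$. In the $i$-th term apply the Cauchy--Schwarz inequality in $x_i$, keeping the other variables ordered. For $g\in L^2$ this gives
\[
\int_{x_1>\dots>x_m}\langle\Lambda\rangle^s|g(\Lambda)|\prod_iq(x_i)\,dx\le\frac{m\|q\|_1^{m-1}}{(m-1)!}\|q\|_{L^{2,s}}\|g\|_2 .
\]
By duality and Plancherel's theorem, this bounds the $H^s$ norm of the integral. Since $H^s$ is an algebra, the series converges in $H^s$. It defines an entire function of $(U_0,U_1)\in L^{2,s}$ that is bounded on bounded sets, and hence Lipschitz on them. In particular $T-I\in H^s(-1,\infty)$.

Translating $(U_0,U_1)$ by $h$ multiplies $b$ by $e^{ikh}$. If $U_0,U_1\in H^{1,s}$, the Lipschitz bound gives $\|(e^{ikh}-1)b\|_{L^2(-1,\infty)}\lesssim|h|$ for $|h|\le1$. By Fatou's lemma $kb\in L^2(-1,\infty)$.

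For $k<1$ the same argument applies to $V$, whose scattering matrix is $(-1)^nT$, with $z$ in place of $1/z$. Finally, $a$ is bounded away from zero, and Lipschitz maps that vanish at $0$ preserve $H^s$. The claims follow.
\end{proof}

In particular $r$ is bounded, it is locally H\"older continuous of order $s-\frac12$ on $z>0$, and $\int_\R|r(\xi)|\,d\xi/|\xi|=2\int|r|\,dk/\langle k\rangle<\infty$.

\section{A linear oscillatory integral}\label{sec:osc}

Fix $\alpha>0$ with $2\alpha<\pi/2$ and $2\alpha<\omega_j$ for all $j$. Let $g\in\C+H^s$. Let $F_\pm$ be analytic in the strip $0<\pm\Imag y\le\alpha$, with $|F_\pm|\le1$. We consider the (possibly improper) integrals
\begin{equation}\label{four}
\mathcal I^{\rm out}=\int_{y_*}^\infty F_\pm(y)\,g(\sinh y)\,e^{\pm i\Theta}\,dy,\qquad
\mathcal I^{\rm in}=\int_{-\infty}^{y_*}F_\pm(y)\,g(\sinh y)\,e^{\mp i\Theta}\,dy .
\end{equation}

\begin{lemma}\label{lem:osc}
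Let $t\ge1$. The following bounds are uniform in $F_\pm$, and in $g$ from a bounded set.
\begin{enumerate}
\item[(a)] If $|x|\le(1-\epsilon)t$ and $y_*=y_0$, the integrals \eqref{four} are $O(t^{-1/2})$. They are $O(t^{-(2s+1)/4})$ if in addition $g(\sinh y_0)=0$ or $|F_\pm(y)|\le|y-y_0|^{s-1/2}$.
\item[(b)] Let $0<\lambda\le1$ and $\lambda\ge2z_*$. If $x\ge0$ and $y_*=\log\lambda$, then
\[
|\mathcal I^{\rm out}|\lesssim t^{-s}\lambda^{1/2-2s}+(t\lambda)^{-1}.
\]
The same bound holds for $\mathcal I^{\rm in}$ if $x\le0$ and $y_*=-\log\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
By complex conjugation and the reflection $(x,y)\mapsto(-x,-y)$, it suffices to treat $\mathcal I^{\rm out}$ with the upper sign. Write $g(k)=g_\infty+\int\hat g(\eta)e^{i\eta k}d\eta$. Take $\psi\in C_c^\infty(\R)$ equal to $1$ near $0$, and extend $g$ to complex $k$ by
\[
G(k)=g_\infty+\int\hat g(\eta)\,e^{i\eta k}\,\psi(\eta\Imag k)\,d\eta .
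\]
The kernel is bounded and has gradient $O(|\eta|)$. So $G$ is bounded and H\"older continuous of order $s-\frac12$. Moreover $\dbar G=\frac i2\int\eta\hat g(\eta)e^{i\eta k}\psi'(\eta\Imag k)\,d\eta$, and Plancherel's theorem gives
\begin{equation}\label{dbarG}
\iint_{\C^+}|\dbar G|^2(\Imag k)^{1-2s}\,dA(k)\lesssim\int|\eta|^{2s}|\hat g|^2\,d\eta\lesssim1 .
\end{equation}

Apply Stokes' theorem to $F_+(y)G(\sinh y)e^{i\Theta}$ on
\[
\mathcal D=\{y=y_*+u+iv:\ 0<v<\min(u,\alpha)\}.
\]
Let $\Sigma$ be the nonreal part of $\partial\mathcal D$. The lower bounds for $\Imag\Theta$ below show that there is no contribution from infinity. The map $y\mapsto k$ is injective on $\mathcal D$, and its Jacobian is $|\cosh y|^2$. Hence the Cauchy--Schwarz inequality and \eqref{dbarG} give
\begin{equation}\label{stokes}
|\mathcal I^{\rm out}|\lesssim\int_\Sigma|F_+G|\,e^{-\Imag\Theta}\,|dy|+\Big(\iint_{\mathcal D}(\Imag k)^{2s-1}e^{-2\Imag\Theta}\,du\,dv\Big)^{1/2}.
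\end{equation}

(a) Here $\Imag k\lesssim ve^u$ and $\Imag\Theta=2\tau\sinh u\sin v\gtrsim tv\sinh u$. Integrating in $v$ first, we bound the double integral by a multiple of
\[
\int_0^\infty e^{(2s-1)u}\min\Big(u,\frac1{t\sinh u}\Big)^{2s}du\lesssim t^{-(2s+1)/2}.
\]
The horizontal part of $\Sigma$ contributes $O(e^{-ct})$. The diagonal part contributes $O\big(\int_0^\infty e^{-ctv^2}dv\big)=O(t^{-1/2})$. Under either additional hypothesis $|F_+G|\lesssim v^{s-1/2}$ on the diagonal, and this contribution becomes $O(t^{-(2s+1)/4})$.

(b) Here $\Imag k\le ve^u/\lambda$. Since $|z|\ge2z_*$ on $\mathcal D$,
\[
\Imag\Theta=\tfrac12\Imag z\,\big(t+x-(t-x)|z|^{-2}\big)\gtrsim t\lambda e^uv .
\]
So the first term of \eqref{stokes} is $O((t\lambda)^{-1})$. The double integral is at most a multiple of $\lambda^{1-2s}(t\lambda)^{-2s}\int_0^\infty e^{-u}du$.
\end{proof}

\section{Conjugation and Cauchy's formula}\label{sec:conj}

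For $1\le\ell\le N$ and $\lambda>0$ let
\[
\delta(z)=\delta_{\ell,\lambda}(z)=\exp\Big(\frac1{2\pi i}\int_{-\lambda}^\lambda\frac{L(\xi)}{\xi-z}\,d\xi\Big)\prod_{j<\ell}\Pi_j(z)^{-1}.
\]
The real part of the exponent is a Poisson integral, so it is at most $\frac12\|L\|_\infty$ in modulus. We have $\delta_+=\delta_-(1+|r|^2)$ on $(-\lambda,\lambda)$ and $\delta(\infty)=1$. Since $L$ is even, $\delta^{\sigma_3}$ satisfies \eqref{sym}, and $\delta(z)$ tends to $1$ or $-1$ as $z\to0$ along the imaginary axis. Values at $z=0$ will mean this limit.

We can now define the objects in Theorem \ref{thm:main}. Put
\begin{gather}
C_j(x,t)=\frac{c_j}{2z_j}\,\delta_{j,\rho_j}(z_j)^{-2}e^{i\Theta(z_j)},\label{Cj}\\
\phi_j\equiv\phi^{(j)}[C_j],\qquad \phi_j|_{x=-\infty}=0,\\
W_j=S^{(j)}_{12}(z_0;C_j)^2+S^{(j)}_{22}(z_0;C_j)^2 .\label{Wj}
\end{gather}
With $\gamma_j=(1-v_j^2)^{-1/2}$ we have
\begin{equation}\label{Thetaj}
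\Theta(z_j)=\gamma_j\cos\omega_j\,(t-v_jx)+i\gamma_j\sin\omega_j\,(x-v_jt).
\end{equation}
Hence $C_j$ is real when $\omega_j=\pi/2$. By \eqref{phiC}, $\phi_j$ is one of the solitons $\pm Q$, $B$ of \eqref{QB}.

Given $(x,t)$, choose $\ell$ so that $v_\ell$ is a velocity nearest to $x/t$. Since $v_1>\dots>v_N$, \eqref{Thetaj} gives
\begin{equation}\label{inactive}
|e^{-i\Theta(z_j)}|\le e^{-ct}\quad(j<\ell),\qquad|e^{i\Theta(z_j)}|\le e^{-ct}\quad(j>\ell).
\end{equation}
Define
\[
m=M\delta^{-\sigma_3},\qquad C=\frac{c_\ell}{2z_\ell}\,\delta(z_\ell)^{-2}e^{i\Theta(z_\ell)},\qquad S=S^{(\ell)}(\,\cdot\,;C),\qquad E=mS^{-1},
\]
and let $\phi=\phi^{(\ell)}[C]$. If $N=0$, take $S=I$ and $\phi=0$, and omit the product in $\delta$. By \eqref{recon} and Lemma \ref{lem:sol},
\begin{equation}\label{E0}
E(\infty)=I,\qquad E(0)=\pm e^{(f-\phi)J/2}.
\end{equation}
The functions $m$, $S^{\pm1}$ and $\delta^{\pm1}$ are bounded in the sector $|\arg z|\le2\alpha$, uniformly in $x$, $t$ and $\lambda$.

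The two triangular factorizations of the jump matrix in \eqref{jump} give
\begin{equation}\label{mjump}
m_+(I-w_+)=m_-(I-w_-),
\end{equation}
where
\begin{equation}\label{w}
\begin{aligned}
w_+&=r\delta^{-2}e^{i\Theta}\sigma_-,&w_-&=-\bar r\delta^2e^{-i\Theta}\sigma_+&&\text{for }|z|>\lambda,\\
w_+&=\frac{\bar r\,\delta_+^2}{1+|r|^2}e^{-i\Theta}\sigma_+,\quad&w_-&=-\frac{r\,\delta_-^{-2}}{1+|r|^2}e^{i\Theta}\sigma_-\quad&&\text{for }|z|<\lambda .
\end{aligned}
\end{equation}
Set
\begin{equation}\label{X}
X(z)=\frac1{2\pi i}\int_0^\infty\frac{E_+-E_-}{\xi-z}\,d\xi
=\frac1{2\pi i}\int_0^\infty\frac{\xi}{\xi-z}\,(m_+w_+-m_-w_-)S^{-1}\,\frac{d\xi}\xi .
\end{equation}

\begin{proposition}\label{prop:cauchy}
Let $z=0$ or $|\arg z|=2\alpha$. Then, uniformly in $z$, $x$ and $\lambda$,
\[
E(z)=I+X(z)+\overline{X(-\bar z)}+O(e^{-ct}).
\]
The entries of $X(z)$ and $X(-\bar z)$ are sums of four integrals \eqref{four} with $y_*=\log\lambda$. In them the $F_\pm$ are uniformly bounded, and $g$ is $r$, $r/(1+|r|^2)$ or a conjugate of these.
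\end{proposition}

\begin{proof}
We first examine the poles of $E$. At $z_\ell$ the matrices $m$ and $S$ satisfy the same residue condition. Both become analytic there after right multiplication by $I-\frac{2z_\ell C}{z-z_\ell}\sigma_-$, so $E$ has no pole at $z_\ell$. At $z_j$ with $j>\ell$, only the column $m_1=\mu_1^-/(a\delta)$ has a pole. At $z_j$ with $j<\ell$, only $m_2=\delta\mu_2^+$ has one. In both cases the pole is simple, and its residue is $O(e^{-ct})$ by \eqref{bp}, \eqref{inactive} and Lemma \ref{lem:apriori}. The remaining poles are images of these under \eqref{sym}.

Away from its poles $E$ is bounded. Integrate $E(\xi)\big(\frac1{\xi-z}-\frac1{\xi-iR}\big)$ around both half-planes, and let $R\to\infty$. Since $|E_+-E_-|\lesssim|r|\in L^1(d\xi/|\xi|)$, dominated convergence gives
\[
E(z)=I+\frac1{2\pi i}\int_\R\frac{E_+-E_-}{\xi-z}\,d\xi+O(e^{-ct}),
\]
and it also allows $z\to0$ along the imaginary axis. By \eqref{sym}, the negative half-line contributes $\overline{X(-\bar z)}$.

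For the last claim insert \eqref{w} into \eqref{X} and put $\xi=e^y$. The kernel $\xi/(\xi-z)$ is analytic and uniformly bounded in $|\arg\xi|\le\alpha$, and the same is true with $-\bar z$ in place of $z$. The factors $m$, $\delta^{\pm2}$ and $S^{-1}$ are analytic and bounded in each half of this sector.
\end{proof}

\section{Long-time asymptotics inside the light cone}\label{sec:inside}

Let $|x|\le(1-\epsilon)t$ and take $\lambda=z_0$. Proposition \ref{prop:cauchy} and Lemma \ref{lem:osc}(a) give at once
\begin{equation}\label{rough}
E(z)=I+O(t^{-1/2})\qquad\text{for }z=0\text{ and for }|\arg z|=2\alpha .
\end{equation}
The $(2,1)$ entry of $E(0)=I+2\Real X(0)+O(e^{-ct})$, together with \eqref{E0}, then yields
\begin{equation}\label{fX}
f-\phi\equiv4\Real X_{21}(0)+O(t^{-3/2}).
\end{equation}
It remains to compute $X(0)$. We use the following classical model \cite{Its,DZ}, which is verified in Appendix \ref{app}.

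\begin{lemma}\label{lem:PC}
Let $r_*\in\C$, $\nu=\frac1{2\pi}\log(1+|r_*|^2)$ and
\[
\beta=-\frac{e^{-i\pi/4-\pi\nu/2}\,\Gamma(1+i\nu)}{\sqrt{2\pi}}\,r_*,\qquad\text{so that }|\beta|^2=\nu .
\]
Define $w_\pm^0(\zeta)$ by \eqref{w} with $(r,\delta,\Theta)$ replaced by $(r_*,\zeta^{-i\nu},\zeta^2/2)$, using the first line for $\zeta>0$ and the second for $\zeta<0$. There is a bounded analytic matrix $P$ on $\C\setminus\R$ with $\det P=1$ and $P_+(I-w_+^0)=P_-(I-w_-^0)$, such that
\[
P(\zeta)=I+\frac K\zeta+O(\zeta^{-2}),\qquad K=\mat0{-\bar\beta}\beta0,
\]
as $\zeta\to\infty$ with $\alpha\le|\arg\zeta|\le\pi-\alpha$. The bounds are uniform for bounded $r_*$.
\end{lemma}

In the strip $|\Imag y|\le2\alpha$ put
\[
\zeta=\sqrt{8\tau}\,\sinh\frac{y-y_0}2,\qquad\text{so that}\qquad\Theta=2\tau+\frac{\zeta^2}2 .
\]
This map sends the two halves of the strip into $\C^\pm$. On the edges of the strip, $\alpha\le|\arg\zeta|\le\pi-\alpha$ and $|\zeta|\gtrsim t^{1/2}$.

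Next we compare $\delta$ with $\zeta^{-i\nu}$. We have
\[
\delta(z)=\Big(\frac{z-z_0}{z+z_0}\Big)^{-i\nu}e^{\chi(z)}\prod_{j<\ell}\Pi_j(z)^{-1},\qquad
\chi(z)=\frac1{2\pi i}\int_{-z_0}^{z_0}\frac{L(\xi)-L(z_0)}{\xi-z}\,d\xi .
\]
The density in $\chi$, extended by zero, vanishes at $z_0$ and is H\"older continuous of order $s-\frac12$ near $z_0$. By the Plemelj--Privalov theorem, $\chi(z)-\chi(z_0)=O(|z-z_0|^{s-1/2})$ near $z_0$. Also $(z-z_0)/(z+z_0)=\tanh\frac{y-y_0}2$. Therefore, if we set
\[
\delta_0=d\,\zeta^{-i\nu},\qquad d=(8\tau)^{i\nu/2}e^{\chi(z_0)}\prod_{j<\ell}\Pi_j(z_0)^{-1},
\]
then $|d|=1$, the functions $\delta_0^{\pm1}$ are bounded, and throughout the strip
\begin{equation}\label{dd0}
|\delta^{\pm2}-\delta_0^{\pm2}|\lesssim|y-y_0|^{s-1/2}.
\end{equation}
Take $P=P(\zeta(y))$ from Lemma \ref{lem:PC} with $r_*=r(z_0)d^{-2}e^{2i\tau}$. Then $w^0_\pm$ is exactly \eqref{w} with $r$ replaced by $r(z_0)$ and $\delta$ by $\delta_0$.

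\begin{proposition}\label{prop:X}
$X(0)=-(2\tau)^{-1/2}S(z_0)KS(z_0)^{-1}+O(t^{-(2s+1)/4})$.
\end{proposition}

\begin{proof}
Let $h(y)=\sech(y-y_0)$ and $\widetilde E=mP^{-1}S^{-1}$. The function $Y=h\,(E-\widetilde E)$ is analytic in each half of the strip and decays exponentially at its ends. By Cauchy's theorem,
\begin{equation}\label{test}
\int_\R(Y_+-Y_-)\,dy=-\oint Y\,dy,
\end{equation}
where the right side is taken counterclockwise over the edges $\Imag y=\pm2\alpha$.

We begin with the left side. The jump relation for $P$ reads $(I+w_+^0)P_+^{-1}=(I+w_-^0)P_-^{-1}$. Multiply \eqref{mjump} by this on the right. Since $w_\pm$ and $w_\pm^0$ are multiples of the same nilpotent matrix, $w_\pm w_\pm^0=0$, and we obtain
\[
\widetilde E_+-\widetilde E_-=\big[m_+(w_+-w_+^0)P_+^{-1}-m_-(w_--w_-^0)P_-^{-1}\big]S^{-1}.
\]
Apart from the exponential, the nonzero entry of $w_\pm-w_\pm^0$ has the form
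\[
(g-g_0)\,\delta^{q}+g_0\,(\delta^q-\delta_0^q),\qquad q\in\{2,-2\},
\]
where $g\in H^s$ and $g_0$ is its value at $z_0$. The factors $m$, $P^{-1}$, $S^{-1}$ and $h$ are analytic and bounded in each half of the strip. So the second part of Lemma \ref{lem:osc}(a) applies to both terms, by \eqref{dd0}, and
\[
\int_\R h\,(\widetilde E_+-\widetilde E_-)\,dy=O(t^{-(2s+1)/4}).
\]
The same lemma bounds $\int(h-1)(E_+-E_-)\,dy$, because $|h-1|\lesssim|y-y_0|^{s-1/2}$. Hence the left side of \eqref{test} equals $2\pi iX(0)+O(t^{-(2s+1)/4})$.

On the edges, \eqref{rough} and Lemma \ref{lem:PC} give
\[
E-\widetilde E=E\,S(I-P^{-1})S^{-1}=\zeta^{-1}SKS^{-1}+O(t^{-1}).
\]
The only pole of $h\zeta^{-1}SKS^{-1}$ in the strip is $y_0$, where $\zeta'=\sqrt{2\tau}$. So the right side of \eqref{test} equals $-2\pi i(2\tau)^{-1/2}S(z_0)KS(z_0)^{-1}+O(t^{-1})$.
\end{proof}

We have $(SKS^{-1})_{21}=\beta S_{22}^2+\bar\beta S_{21}^2$, and $\overline{S_{21}}=-S_{12}$ on $\R$ by \eqref{sym}. The definitions of $\beta$, $r_*$ and $d$ give $-\beta=\sqrt\nu\,e^{i\Phi}\prod_{j<\ell}\Pi_j(z_0)^2$. Therefore \eqref{fX} and Proposition \ref{prop:X} yield
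\begin{equation}\label{inside}
f-\phi\equiv\sqrt{\frac{8\nu}\tau}\,\Real\Big(e^{i\Phi}\,\big(S_{12}^2+S_{22}^2\big)(z_0)\prod_{j<\ell}\Pi_j(z_0)^2\Big)+O(t^{-(2s+1)/4}).
\end{equation}

\section{Outside and near the light cone}\label{sec:outside}

Let $\epsilon$ be so small that $|v_j|<1-2\epsilon$ for all $j$, and that $z_*\le\frac14$ whenever $|x|\ge(1-\epsilon)t$. In this region \eqref{Thetaj} and \eqref{phiC} give $\phi_j\equiv O(e^{-ct})$ for all $j$. They also give $\phi\equiv O(e^{-ct})$, for any choice of $\lambda$.

\subsection{Outside the light cone}
If $|x|\ge(1+\epsilon)t$, then by \eqref{ext}
\[
\sin^2\frac{f(x,t)}2\le\int_{|x'|\ge|x|}\Big|f_x\sin\frac f2\Big|\,dx'\lesssim t^{-2s}.
\]
This proves Theorem \ref{thm:main}(ii) modulo $2\pi$.

\subsection{Approaching the light cone}
Let $|x|\ge(1-\epsilon)t$, $\lambda>0$ and $2z_*\le\lambda\le\frac12$. Apply Proposition \ref{prop:cauchy} with $\delta_{\ell,\lambda}$ if $x>0$, and with $\delta_{\ell,1/\lambda}$ if $x<0$. In $X(0)$ we estimate the integrals $\mathcal I^{\rm out}$ for $x>0$, and $\mathcal I^{\rm in}$ for $x<0$, by Lemma \ref{lem:osc}(b). In the other two integrals we take absolute values. By \eqref{E0},
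\[
\Big|\sin\frac f2\Big|\lesssim\int_{|k|\ge1/(4\lambda)}|r|\,\frac{dk}{\langle k\rangle}+t^{-s}\lambda^{1/2-2s}+(t\lambda)^{-1}.
\]
By the Cauchy--Schwarz inequality and Proposition \ref{prop:r}, the integral is $O(\lambda^{1/2})$. For data in $H^{2,s}_{\sin}\times H^{1,s}$ it is $O(\lambda^{3/2})$. Choose $\lambda=\max(2z_*,t^{-1/2})$ in the first case and $\lambda=\max(2z_*,t^{-1/3})$ in the second. This proves Theorem \ref{thm:main}(iii) modulo $2\pi$. The constants do not depend on $\epsilon$, since the region shrinks as $\epsilon$ decreases.

\section{Soliton resolution}\label{sec:end}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Let $f_r=f-\sum_j\phi_j$. Consider first $|x|\le(1-\epsilon)t$. The parameter $C$ in \eqref{inside} is defined with $\lambda=z_0$, and $C_\ell$ with $\lambda=\rho_\ell$. Hence $C=e^\eta C_\ell$, where
\[
|\eta|\lesssim|z_0-\rho_\ell|\lesssim|x-v_\ell t|/t .
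\]
By \eqref{Thetaj} we have $\min(|C_\ell|,|C_\ell|^{-1})\lesssim e^{-c|x-v_\ell t|}$. So \eqref{Slip}, at $z=0$ and at $z=z_0$, gives
\[
\phi\equiv\phi_\ell+O(t^{-1}),\qquad\big(S_{12}^2+S_{22}^2\big)(z_0)=W_\ell+O(t^{-1}).
\]
For $j\ne\ell$, \eqref{inactive} and \eqref{Slip} give $\phi_j\equiv O(e^{-ct})$. They also give $W_j=\Pi_j(z_0)^2+O(e^{-ct})$ if $j<\ell$, and $W_j=1+O(e^{-ct})$ if $j>\ell$. Thus \eqref{inside} is statement (i) modulo $2\pi$.

By (i) and (iii) modulo $2\pi$, for every small $\epsilon$,
\[
\limsup_{t\to\infty}\ \sup_x\ \operatorname{dist}(f_r(x,t),2\pi\mathbb Z)\lesssim\epsilon^{1/4},
\]
with a constant independent of $\epsilon$. So this limit is zero. Since $f_r(\cdot,t)$ is continuous and vanishes at $-\infty$, the multiple of $2\pi$ nearest to $f_r(x,t)$ is $0$ for all $x$ once $t$ is large. Hence $\|f_r(t)\|_{L^\infty}\to0$, and (i)--(iii) hold as stated.
\end{proof}

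\appendix
\section{The parabolic cylinder model}\label{app}

We prove Lemma \ref{lem:PC}. The parabolic cylinder functions $D_a$ have the following properties \cite[Chapter 12]{DLMF}:
\[
D_a'=-\tfrac\xi2D_a+aD_{a-1},\qquad D_{a-1}'=\tfrac\xi2D_{a-1}-D_a,\qquad D_a(0)D_{a-1}(0)=\frac{\sqrt{\pi/2}}{\Gamma(1-a)} .
\]
Moreover $e^{\xi^2/4}D_a(\xi)=\xi^a(1+O(\xi^{-2}))$ for $|\arg\xi|\le\frac{3\pi}4-\alpha$. If $-1\le\Real a\le0$, then $e^{\xi^2/4}D_a(\xi)$ is bounded for $|\arg\xi|\le\frac{3\pi}4$. Both statements are locally uniform in $a$.

The identity $|\beta|^2=\nu$ follows from $|\Gamma(1+i\nu)|^2=\pi\nu/\sinh\pi\nu$. For $\zeta\in\C^+$ put $\xi_1=e^{-3\pi i/4}\zeta$, $\xi_2=e^{-\pi i/4}\zeta$ and
\[
Z(\zeta)=\mat{D_{-i\nu}(\xi_1)}{-\bar\beta e^{-\pi i/4}D_{i\nu-1}(\xi_2)}{\beta e^{-3\pi i/4}D_{-i\nu-1}(\xi_1)}{D_{i\nu}(\xi_2)}\mat{e^{3\pi\nu/4}}00{e^{-\pi\nu/4}} .
\]
In $\C^-$ put $Z(\zeta)=(Z(\bar\zeta)^*)^{-1}$, and let $P=Z\,e^{i\zeta^2\sigma_3/4}\zeta^{i\nu\sigma_3}$. The recurrences give
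\[
Z'=-i\mat{\zeta/2}{\bar\beta}\beta{-\zeta/2}Z\qquad\text{in }\C^+ .
\]
The coefficient matrix is traceless, so the asymptotics of $D_a$ give $\det P=1$. They also give the boundedness and the expansion of $P$.

For real $\zeta$ the coefficient matrix is anti-Hermitian. Hence $H=Z_-^{-1}Z_+=Z_+^*Z_+$ is a constant Hermitian matrix of determinant $1$. Letting $\zeta\to+\infty$ gives $H_{22}=1$. Evaluating at $\zeta=0$ gives
\[
H_{21}=-2\beta e^{\pi i/4+\pi\nu/2}D_{-i\nu}(0)D_{-i\nu-1}(0)=r_* .
\]
So $Ze^{i\zeta^2\sigma_3/4}$ has the jump \eqref{jump} with $(r_*,\zeta^2/2)$ in place of $(r,\Theta)$. The function $\zeta^{-i\nu}$ jumps by the factor $1+|r_*|^2$ across the negative axis. The factorizations that gave \eqref{mjump} now give the jump of $P$. \qed

\end{document}
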